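\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{On the optimal use of the Jarzynski relation for an ideal gas:\\
a fast piston can do as well as a slow one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find how many runs are needed to obtain the free energy of a thermally
isolated ideal gas from the Jarzynski relation when the motion of the piston
is chosen optimally. For $N$ molecules and a volume ratio $r$, the logarithm
of this number is $N[(r^2-1)/2-\ln r]+O(\sqrt N)$, whatever the length $L$ of
the vessel and the duration $\tau$ of a run. The exponent of order
$L^2/\tau^2$ found by Lua and Grosberg is thus removed entirely. It is removed
by an explicit motion of the piston that strikes nearly every molecule twice
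and reproduces the quasistatic process, to any accuracy and in any time,
without auxiliary forces. We also show that a fast expansion succeeds only if
the piston first moves inward. The best exponent is of order $L^2/\tau^2$ for
monotone motions, of order $L/\tau$ for motions that never go below the
initial volume, and bounded, with an explicit limit, if any compression below
that volume is allowed.
\end{abstract}

\section{Introduction}

The Jarzynski relation \cite{Jar97},
\be
\av{e^{W/k_BT}}=e^{-\Delta F/k_BT}\ , \label{eq:J}
\ee
expresses an equilibrium free energy difference through the work $W$ done
\emph{by} a system in a process that starts from equilibrium. The process may
be as fast as we like, but speed appears to have a price. The average comes to
be dominated by rare runs, and the experiment must be repeated until they
occur.

Lua and Grosberg \cite{LG} made this price explicit for a thermally isolated
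ideal gas under a piston that is withdrawn at constant speed. For one molecule
of mass $m$, a vessel of length $L$ and a run of duration $\tau$, they
estimated that $\exp(mL^2/\tau^2k_BT)$ runs are needed. They also raised the
question of the optimal strategy, and suggested that for the ideal gas it is
probably the slow one.

Several parts of this problem have since been understood. Jarzynski
\cite{Jar06} argued that the number of runs is the exponential of the work
dissipated in the reversed process. For a rapid doubling of the volume of $N$
molecules at constant speed he obtained $\exp(NmL^2/\tau^2k_BT)$. Chatterjee
and Diaconis \cite{CD} proved a general theorem of this type for importance
sampling. Davie et al.\ \cite{Davie} compared nine piston motions in
simulations of a dilute gas, and constant speed appeared to be the best of
them. Under suitable conditions, the quasistatic process minimizes both the
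mean work spent on an isolated system \cite{AN} and the variance of
$e^{W/k_BT}$ \cite{XG}. In a harmonic trap the quasistatic work can be reached
in arbitrarily short time \cite{SDDS}. The known shortcuts for a box, however,
act on the molecules inside it, through an auxiliary potential \cite{dCB}, a
counterdiabatic term \cite{Jar13} or an artificial flow field \cite{VJ}. With
the wall alone, no shortcut based on invariants or scaling exists \cite{STA}.

This leaves open what the best motion of the piston itself can achieve. The
present paper answers that question for the model of Ref.~\cite{LG}, with
nothing added to it. The answer does not depend on the time allowed.

\section{Model and formulation of the seeming speed limit}

Let $N$ noninteracting molecules move along the axis of a vessel, between the
bottom at $x=0$ and a piston at $x=X(t)$. Reflections are elastic: $v\to-v$ at
the bottom and $v\to2\dot X-v$ at the piston. The gas starts in equilibrium
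and is isolated during the run. We put $k_BT=m=L=1$. Thus $\tau$ stands for
$\tau\sqrt{k_BT/m}/L$, and a large vessel with a fast piston means
$\tau\ll1$.

A \emph{protocol} is a positive continuous function $X$ on $[0,\tau]$, made of
finitely many $C^2$ pieces, with $X(0)=1$ and $X(\tau)=r$. The volume ratio
$r\ne1$ may be larger or smaller than one. The right side of (\ref{eq:J})
equals $r^N$. Fix a tolerance $0<\gamma<1/2$, and let $M_N[X]$ be the smallest
number $M$ of independent runs for which
\be
{\rm Prob}\left\{\left|\frac{1}{Mr^N}\sum_{j=1}^{M}e^{W_j}-1\right|
\le\gamma\right\}\ge1-\gamma\ . \label{eq:defM}
\ee
We call
\be
D[X]=\lim_{N\to\infty}\frac1N\ln M_N[X] \label{eq:defD}
\ee
the \emph{cost} of the protocol. The limit exists, as shown in section
\ref{sec:runs}.

There is a plausible argument that every fast expansion is costly. The runs
that dominate (\ref{eq:J}) end with the gas spread over the whole final
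volume. In these runs a finite fraction of the molecules must travel a
distance of order one in the time $\tau$. Their speeds are therefore of order
$1/\tau$, and the Maxwell weight of such speeds is exponentially small in
$1/\tau^2$. None of this seems to depend on how the piston moves.

The argument fails because the molecules need not be fast at the start. The
piston can lend them the energy for the journey and then take it back.
Although it has no information about their positions, it can do so for almost
all of them in a single stroke. We shall prove the following two statements.

\medskip\noindent
\textbf{Result 1 (all protocols).} \emph{For every $r$ and every $\tau>0$,}
\be
\inf_X D[X]=D_*\equiv\frac{r^2-1}{2}-\ln r\ , \label{eq:main}
\ee
\emph{and the infimum is not attained. Moreover, for every $N\ge1$,}
\be
\left|\,\ln\min_X M_N[X]-ND_*\right|\le C\sqrt N\ , \label{eq:mainN}
\ee
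\emph{where $C$ depends only on $r$ and $\gamma$, and not on $\tau$.}

\medskip\noindent
\textbf{Result 2 (restricted protocols).} \emph{Fix $r>1$, let
$v_p=(r-1)/\tau$ be the mean speed of the piston, and let $\tau\to0$.}
\begin{itemize}
\item[(a)] \emph{Among protocols with $X(t)\ge\ell$, where $0<\ell<1$ is
fixed, the infimum of the cost is $D_\ell+O(\tau\ln^3(1/\tau))$, with}
\be
D_\ell=\frac{r-\ell}{2r}
\left[\left(\frac{r-\ell}{1-\ell}\right)^2-1\right]-\ln r\ . \label{eq:Dl}
\ee
\item[(b)] \emph{Among protocols with $X(t)\ge1$, it lies between two positive
multiples of $1/\tau$.}
\item[(c)] \emph{Among monotone protocols, it lies between two positive
multiples of $1/\tau^2$. For $r\le3$ it is asymptotic to $2(1-1/r)v_p^2$, and
constant speed is asymptotically optimal.}
\end{itemize}

Sections \ref{sec:runs} and \ref{sec:lower} adapt known arguments to our
model. The main new step is the construction of section \ref{sec:telescope}.
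The detailed tracking of collisions is left to the appendices.

\section{Calculations}

\subsection{Number of runs and the reversed process}\label{sec:runs}

The motion of a molecule defines an invertible, area-preserving map from its
initial to its final phase space, apart from a set of measure zero (appendix
\ref{app:speed}). The work $W$ is the initial energy minus the final energy.
Put
\be
\omega=W-N\ln r\ .
\ee
Multiplying the initial equilibrium weight of a run by $e^{\omega}$ turns it
into the equilibrium weight of its final state in the vessel of length $r$.
Reading the run backward in time, we get the duality of Ref.~\cite{Jar06},
\be
\av{e^{\omega}f}=\av{f}_R\ , \label{eq:dual}
\ee
for any function $f$ of the run. The subscript $R$ refers to the
\emph{reversed process}. In it the gas starts from equilibrium in $[0,r]$, the
piston follows $Y(t)=X(\tau-t)$ from $r$ to $1$, and $W$ is the energy gained
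by the gas. We write $P_R$ for probabilities in this process. From now on
$(x,v)$ and $(x',v')$ are the initial and final states of a molecule in the
reversed process.

The number of runs is fixed by the distribution of $\omega$ under $P_R$. For
any real $h$,
\begin{align}
P_R(\omega\le h)\le1/8\quad&\Longrightarrow\quad M_N\ge e^h/4\ ,
\label{eq:Mlow}\\
P_R(\omega>h)\le\gamma^2/4\quad&\Longrightarrow\quad
M_N\le\lceil4e^h/\gamma^4\rceil\ . \label{eq:Mup}
\end{align}
To prove this we use the truncation argument of Ref.~\cite{CD}. Write
$M^{-1}\sum_je^{\omega_j}=Z_1+Z_2$, where $Z_1$ collects the runs with
$\omega_j\le h$. By (\ref{eq:dual}),
\[
\av{Z_1}=P_R(\omega\le h)\ ,\qquad
\av{Z_2}=P_R(\omega>h)\ ,\qquad
{\rm Var}\,Z_1\le e^h/M\ .
\]
Since $\av{e^\omega}=1$, the probability that $Z_2\ne0$ is at most $Me^{-h}$.
Markov's inequality then gives
\[
{\rm Prob}\{Z_1+Z_2\ge1/2\}\le Me^{-h}+2P_R(\omega\le h)\ .
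\]
Condition (\ref{eq:defM}) makes the left side at least $1/2$, which proves
(\ref{eq:Mlow}). In the other direction,
\[
\av{|Z_1+Z_2-1|}\le\sqrt{e^h/M}+2P_R(\omega>h)\ .
\]
For the values in (\ref{eq:Mup}) this is at most $\gamma^2$, and Markov's
inequality gives (\ref{eq:defM}).

Under $P_R$, the quantity $\omega$ is a sum of $N$ independent, identically
distributed terms. Their mean is finite by appendix \ref{app:speed}. The law
of large numbers, together with (\ref{eq:Mlow}) and (\ref{eq:Mup}), shows that
the limit (\ref{eq:defD}) exists and equals
\be
D[X]=\frac{\av{v'^2}_R-1}{2}-\ln r\ . \label{eq:D}
\ee
Our task is therefore to move the piston from $r$ to $1$ and leave as little
energy in the gas as possible.

\subsection{A bound valid for every protocol}\label{sec:lower}

Let $E$ and $E'$ be the initial and final energies of the whole gas in the
reversed process, and put $G=E'/r^2-E$. Area preservation gives the
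two-temperature form of the Jarzynski relation (cf.\ \cite{Tasaki}),
\be
\av{e^{-G}}_R=\left[\frac{1}{r\sqrt{2\pi}}\int_0^1dx'
\int_{-\infty}^{\infty}dv'\,e^{-v'^2/2r^2}\right]^N=1\ . \label{eq:G}
\ee
Since $W=E'-E$, we also have the identity
\be
\omega=ND_*+(r^2-1)\left(E-\frac N2\right)+r^2G\ . \label{eq:split}
\ee
Averaging it and applying Jensen's inequality to (\ref{eq:G}), we find
\be
N(D-D_*)=r^2\av{G}_R\ge0\ . \label{eq:gap}
\ee
This is the minimal work principle for our system.

Equality would require $G=0$ almost surely. Taking $N=1$, this means
$|v'|=r|v|$, which is the law of the quasistatic process. But a molecule with
$x+|v|\tau<\min Y$ never meets the piston and keeps its speed. Hence $D>D_*$
for every protocol.

The ratio $\av{G}_R/N$ is also the relative entropy of the final one-molecule
distribution with respect to equilibrium in $[0,1]$ at temperature $r^2$. To
bring $D$ close to $D_*$ is thus the same as to bring the gas close to the
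quasistatic final state.

\subsection{A telescope in space and time}\label{sec:telescope}

Schmidt, Muga and Ruschhaupt \cite{SMR} observed that a wall moving as
$\sqrt t$ stops all particles emitted from the origin at $t=0$, whatever their
speeds. Run backward, such a wall focuses particles at rest onto one point of
space and time. We join a focusing arc to a stopping arc of different
curvature, as the two confocal parabolic mirrors are joined in Mersenne's
telescope. Accelerated boundaries have also been used as lenses for atoms
\cite{Arndt} and proposed as lenses for wave packets \cite{Caloz}.

Two difficulties are specific to our problem. First, one piston must serve as
both mirrors, and it must not meet the molecules in between. Second, thermal
motion blurs the edges of the beam. If a fraction of order $\tau$ of the
molecules missed the second mirror, each would keep an energy of order
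$1/\tau^2$, and the cost would still diverge. We deal with the first
difficulty by using the reflection at the bottom and displacing the focus. We
deal with the second by giving the second mirror a small margin at each edge.

Fix a lowest position $\ell$ for the piston, with $0<\ell<\min(1,r)$. For a
large parameter $\kappa$, define
\be
\eta=\frac{\ln\kappa}{\kappa}\ ,\qquad
\lambda=\frac{r-\ell+\eta}{1-\ell}\ ,\qquad
c=\ell\,\frac{\lambda-1}{\lambda+1}\ . \label{eq:param}
\ee
These are the margin, the magnification and the displacement of the focus.
They satisfy
\be
|c|<\ell\ ,\qquad\lambda(\ell-c)=\ell+c\ ,\qquad
\lambda(1-c)=r+c+\eta\ . \label{eq:ident}
\ee
With the origin of time shifted to the moment of focusing, the motion of the
piston is
\be
Y(t)=\begin{cases}
\sqrt{-\lambda\kappa t}-c\ , & t_0\le t\le t_1\ ,\\
\text{linear in $t$, from $\ell+\eta$ to $\ell$}\ , & t_1\le t\le t_2\ ,\\
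\sqrt{\kappa t}+c\ , & t_2\le t\le t_3\ ,
\end{cases} \label{eq:Y}
\ee
where
\[
t_0=-\frac{(r+c)^2}{\lambda\kappa}\ ,\qquad
t_1=-\frac{(\ell+\eta+c)^2}{\lambda\kappa}\ ,\qquad
t_2=\frac{(\ell-c)^2}{\kappa}\ ,\qquad
t_3=\frac{(1-c)^2}{\kappa}\ .
\]
The piston plunges from $r$ to $\ell+\eta$, drifts to $\ell$, and withdraws to
$1$. The duration is of order $1/\kappa$, and the speed on the two arcs is of
order $\kappa$.

To see how this works, take a molecule at rest at height $x>\ell+\eta$. The
first arc sends it toward the bottom with speed $\lambda\kappa/(x+c)$. At
$t=0$ all such molecules are at the same height $|c|$. After reflection at the
bottom, the molecule catches the piston on the second arc at the height
$\ell+(x-\ell)/\lambda$. There the piston recedes at exactly half the speed of
the molecule, so the molecule stops. Distances in the layer above $\ell$ have
been divided by $\lambda$. Since area is preserved, we expect small velocities
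to be multiplied by $\lambda$. The layer below $\ell$ is left alone.

Appendix \ref{app:telescope} proves that this picture gives the correct mean
energy, with the edges of the beam and the Maxwell tail included. The result
is
\be
\av{v'^2}_R=\frac{\ell}{r}+\frac{r-\ell}{r}
\left(\frac{r-\ell}{1-\ell}\right)^2
+O\!\left(\frac{\ln^3\kappa}{\kappa}\right)\ , \label{eq:tel}
\ee
where the implied constant depends only on $r$ and $\ell$. By (\ref{eq:D}),
the time reverse of (\ref{eq:Y}) is a protocol of cost
$D_\ell+O(\kappa^{-1}\ln^3\kappa)$. The error \emph{decreases} as the motion
is made faster.

\subsection{The optimal number of runs}\label{sec:optimal}

Let $\tau>0$ be given. For all large $\kappa$ the motion (\ref{eq:Y}) takes
less time than $\tau$. We keep the piston at rest for the remaining time,
which changes no energies. Letting $\kappa\to\infty$ gives
$\inf D\le D_\ell$, and letting $\ell\to0$ then gives $\inf D\le D_*$.
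Together with section \ref{sec:lower}, this proves (\ref{eq:main}).

In (\ref{eq:mainN}) the protocol may depend on $N$, so we need estimates that
are uniform in the protocol. The initial energy $E$ has mean $N/2$ and
variance $N/2$. For any $K>0$, Chebyshev's inequality gives
\[
P_R\left(|r^2-1|\,|E-N/2|\ge K\sqrt N/2\right)\le\frac{2(r^2-1)^2}{K^2}\ .
\]
By (\ref{eq:G}), $P_R(G\le-g)\le e^{-g}$ for every $g$. It follows from
(\ref{eq:split}) that, for every protocol and every $N\ge1$,
\be
P_R\left(\omega\le ND_*-K\sqrt N\right)
\le\frac{2(r^2-1)^2}{K^2}+e^{-K/2r^2}\ . \label{eq:left}
\ee

Now use (\ref{eq:main}) to choose a protocol of duration $\tau$ with
$D-D_*\le N^{-1/2}$. Since $\max(G,0)\le G+e^{-G}$, formulas (\ref{eq:G}) and
(\ref{eq:gap}) give $r^2\av{\max(G,0)}_R\le\sqrt N+r^2$. For this protocol,
Markov's inequality yields
\be
P_R\left(\omega>ND_*+K\sqrt N\right)
\le\frac{2(r^2-1)^2}{K^2}+\frac{2(1+r^2)}{K}\ . \label{eq:right}
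\ee
Choose $K=K(r,\gamma)$ so that the right sides of (\ref{eq:left}) and
(\ref{eq:right}) are at most $1/8$ and $\gamma^2/4$, respectively. Then
(\ref{eq:Mlow}) and (\ref{eq:Mup}) give
\[
\frac14\,e^{ND_*-K\sqrt N}\le\min_XM_N[X]
\le\frac{5}{\gamma^4}\,e^{ND_*+K\sqrt N}\ .
\]
This proves (\ref{eq:mainN}) and completes Result 1.

\subsection{Fast piston with a limited inward stroke}\label{sec:floor}

From here on $r>1$. We write $\phi(v)=e^{-v^2/2}/\sqrt{2\pi}$ and
$\bar v=\sqrt{2/\pi}$. Suppose that $Y(t)\ge\ell$ at all times, where
$0<\ell\le1$.

Consider first the molecules that start at $x>\ell$, and denote the average
over them by $\av{\cdots}_>$. Such a molecule has had the speed $|v'|$ since
its last collision with the piston, or since the start if there was none. At
that moment its height was at least $\ell$. Its final state therefore obeys
$\ell-|v'|\tau\le x'\le1$. By area preservation, for any $\mu>0$,
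\[
\av{e^{v^2/2-v'^2/2\mu^2}}_>
\le\frac{1}{(r-\ell)\sqrt{2\pi}}\int_{-\infty}^{\infty}
(1-\ell+|v'|\tau)\,e^{-v'^2/2\mu^2}dv'
=\frac{(1-\ell)\mu+\bar v\tau\mu^2}{r-\ell}\ .
\]
Choose $\mu$ to be the positive root of
\be
(1-\ell)\mu+\bar v\tau\mu^2=r-\ell\ . \label{eq:mu}
\ee
Jensen's inequality then gives $\av{v'^2}_>\ge\mu^2$.

A molecule that starts below $\ell$ can reach the piston only if
$x\ge\ell-|v|\tau$, and it can lose at most the energy $v^2/2$. These
molecules lower the mean energy by no more than
$(\tau/2r)\int|v|^3\phi\,dv=\bar v\tau/r$. Altogether,
\be
D\ge\frac{r-\ell}{2r}\,(\mu^2-1)-\ln r-\frac{\bar v\tau}{r}\ .
\label{eq:floor}
\ee

For $\ell<1$, equation (\ref{eq:mu}) gives $\mu=(r-\ell)/(1-\ell)+O(\tau)$, so
$D\ge D_\ell-O(\tau)$. The matching upper bound is (\ref{eq:tel}), with
$\kappa$ a sufficiently large fixed multiple of $1/\tau$. This proves Result
2(a).

For $\ell=1$ we have $\mu^2=(r-1)/(\bar v\tau)$, so
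\be
D\ge\sqrt{\frac{\pi}{8}}\;\frac{(r-1)^2}{r\tau}-O(1)\ .
\ee
To reach this order, perform the reversed process in two steps, each of
duration $\tau/2$. First use a telescope with lowest position $1$ to go from
$r$ to $1+\sqrt\tau$. Formula (\ref{eq:tel}) applies after lengths and times
are rescaled by a common factor, and the limiting magnification is
$(r-1)/\sqrt\tau$. For each $\tau$ we take $\kappa$ so large that the error
term is below one. The mean squared speed after this step is then $O(1/\tau)$.

Next move the piston from $1+\sqrt\tau$ to $1$ at the constant speed
$s=2/\sqrt\tau$. By (\ref{eq:linear}), for $\tau\le1$ this turns a speed $|v|$
into at most $2|v|+3s$. The mean squared speed remains $O(1/\tau)$, which
proves Result 2(b).

\subsection{Fast piston that never turns back}\label{sec:monotone}

For a monotone expansion, the piston in the reversed process has an inward
speed $w(t)=-\dot Y(t)\ge0$, with $\int_0^\tau w\,dt=r-1$. A molecule of
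velocity $v$ can hit it only if the relative speed $y=v+w$ is positive. The
molecule then gains the energy $2wy=2y^2-2yv\ge0$. Since no collision lowers
the energy, counting only first collisions gives a lower bound on the work.

Let $d\nu(t,v)$ be the probability that a molecule has its first collision
with the piston in $dt$, with incoming velocity in $dv$. Molecules that have
not yet been struck have a phase space density of at most $\phi(v)/r$. Hence
\be
d\nu\le\frac1r\,y\,\phi(v)\,dv\,dt\qquad(y>0)\ . \label{eq:flux}
\ee
Molecules that are never struck end in $[0,1]$, so their fraction is at most
$1/r$. Put $p=1-1/r$, and assume for the moment that $v_p\ge\sqrt2$. Using
$y\le w+\max(v,0)$ in the last of the following estimates, we have
\[
\int d\nu\ge p\ ,\qquad
\int\frac{d\nu}{y}\le\frac{\tau}{r}=\frac{p}{v_p}\ ,\qquad
\int v^2d\nu\le\frac{r-1+\bar v\tau}{r}\le2p\ .
\]
H\"older's inequality gives
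\[
S^2\equiv\int y^2d\nu\ge
\frac{\left(\int d\nu\right)^3}{\left(\int y^{-1}d\nu\right)^2}
\ge p\,v_p^2\ .
\]
By the Cauchy--Schwarz inequality, the mean energy gained in first collisions
is at least $2S(S-\sqrt{2p})$. This expression increases with $S$ for
$S\ge\sqrt{2p}$. Therefore every monotone protocol obeys
\be
D\ge2\left(1-\frac1r\right)v_p\left(v_p-\sqrt2\right)-\ln r\ .
\label{eq:mono}
\ee
For $v_p<\sqrt2$ the same inequality holds because the energy gain is
nonnegative. It is thus valid for all $r>1$ and all $\tau$.

At constant speed, (\ref{eq:linear}) gives $|v'|\le r(|v|+v_p)+v_p$, so
$D=O(v_p^2)$. Now let $r\le3$, fix $(x,v)$, and let $\tau\to0$. If $x<1$, the
molecule is not struck. If $1<x<r$, it is struck near the height $x$ and
leaves with speed $2v_p+O(1)$. In the remaining time it covers the distance
$2(x-1)+o(1)$. Since $x<3$, this is less than the distance $x+1$ to the bottom
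and back to height $1$, so there is no second collision. Dominated convergence
gives $D/v_p^2\to2(1-1/r)$, in agreement with Ref.~\cite{Jar06} for $r=2$.
This matches (\ref{eq:mono}) and completes Result 2(c).

\section{Discussion and conclusion}

Let us restore ordinary units and take a doubling of the volume, $r=2$. In the
limit of short runs, the best exponent $D$ in $M\approx e^{ND}$ is as follows.

\begin{center}
\begin{tabular}{ll}
\hline
Allowed motions of the piston & Best exponent\\
\hline
monotone & $\simeq mL^2/\tau^2k_BT$\\
never below $L$ & of order $(mL^2/\tau^2k_BT)^{1/2}$\\
never below $L/2$ & $3-\ln2\approx2.31$\\
never below $L/10$ & $\approx0.95$\\
unrestricted (for every $\tau$) & $3/2-\ln2\approx0.81$\\
\hline
\end{tabular}
\end{center}

The first line is the exponent of Refs.~\cite{LG,Jar06}. We have shown that no
monotone motion improves on it, but that its divergence disappears once the
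piston may move inward past its starting point. This does not require speeds
of a different order. For the third line, (\ref{eq:param}) gives $\lambda\to3$
and $c\to1/4$. To leading order the duration is $9/(4\kappa)$ and the top
speed is $2\kappa$, which is $4.5$ times the speed of a uniform stroke of the
same duration.

Result 1 settles the question of the optimal strategy within the isolated
model. An infinitely slow piston has the exponent $D_*$, and an arbitrarily
fast one can come as close to it as we wish. For one molecule, the case
computed in Ref.~\cite{LG}, the optimal number of runs is bounded
independently of $L$ and $\tau$. The exponential growth with the number of
molecules, on the other hand, cannot be removed by any motion of the piston.

The construction also has a meaning apart from sampling. Since (\ref{eq:tel})
holds for every volume ratio, a bare hard wall can compress or expand the gas
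in any given time, with mean work and final state as close as desired to the
quasistatic ones.

The limits of the result should be kept in mind. The absence of collisions
between molecules is essential, because fast molecules cross slow ones near
the focus. We have counted runs, and not the time needed to prepare the
initial equilibrium for each of them. Processes that exchange heat with a bath
along the way lie outside the model. Finally, in Result 2(b), and in Result
2(c) for $r>3$, we have determined the order of the best exponent but not its
coefficient.

\appendix

\section{Bounding the speed of a molecule}\label{app:speed}

In this appendix $x$ and $v$ are the current position and velocity. Consider
$J=|Yv-\dot Yx|$, a quantity familiar from the theory of expanding containers
\cite{BK}. At the bottom, $x=0$ and $v$ changes sign. At the piston, $x=Y$ and
$v-\dot Y$ changes sign. Neither collision changes $J$.

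In free flight the derivative of $Yv-\dot Yx$ is $-\ddot Yx$, and at a corner
of the protocol this quantity jumps by $-x\,\Delta\dot Y$. Take any stretch of
the motion, from $Y_a$ to $Y_b$, and regard the piston as being at rest just
before and just after it. Since $0\le x\le Y$, the velocities of the molecule
at the two ends obey
\be
Y_b|v_b|\le Y_a|v_a|+\int Y\,|d\dot Y|\ , \label{eq:speed}
\ee
where the integral includes all jumps of $\dot Y$. For a stretch at constant
speed $s$ this becomes
\be
|v_b|\le\frac{Y_a}{Y_b}\,(|v_a|+s)+s\ . \label{eq:linear}
\ee
In particular, the mean final energy is finite for every protocol.

The bound also shows that the dynamics is well defined. Free flight preserves
$dx\,dv$, and a collision preserves the flux of phase space area, which is
$|v-\dot Y|\,dv\,dt$ at the piston and $|v|\,dv\,dt$ at the bottom. Molecules
with bounded initial speed keep a bounded speed, so their total flux onto the
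walls is finite. Almost every molecule therefore makes finitely many
collisions. Grazing collisions and collisions at corners carry no flux. The
same holds backward in time, so the map is invertible and area-preserving
outside a set of measure zero.

\section{Computing the final energy in Equation (\ref{eq:tel})}
\label{app:telescope}

Throughout, $r$ and $\ell$ are fixed and $\kappa$ is large. Then
$\lambda=(r-\ell)/(1-\ell)+O(\eta)$, and $\ell-|c|$ stays bounded away from
zero. Put
\[
V=3\sqrt{\ln\kappa}\ ,
\]
and call a molecule \emph{slow} if its initial speed is at most $V$. The
margin $\eta$ was chosen so that $V/\kappa=o(\eta)$. All estimates below are
uniform over slow molecules.

\subsection*{A slow molecule struck on the first arc}

Suppose that its first collision with the piston occurs on the first arc, at
height $q-c$ and with incoming velocity $\tilde v=\pm v$. Then
\be
\ell+c+\eta\le q\le r+c\ . \label{eq:q}
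\ee
The time of the collision is $-q^2/(\lambda\kappa)$, and the velocity of the
piston is $-\lambda\kappa/(2q)$. The molecule leaves with velocity $-u$, where
\[
u=\frac{\lambda\kappa}{q}\,(1+\epsilon)\ ,\qquad
\epsilon=\frac{q\tilde v}{\lambda\kappa}=o(\eta)\ .
\]
Until it meets the piston again, its height is $|\xi(t)|$, with
\be
\xi(t)=-c-q\epsilon-ut\ .
\ee
The change of sign of $\xi$ represents the reflection at the bottom. The next
collision with the piston occurs when $\xi=Y$ or $\xi=-Y$.

We first show that $\xi=Y$ does not occur. On the remainder of the first arc
put $\rho=(Y+c)/q$, so that $(\ell+c)/(r+c)\le\rho<1$. Then
\[
Y-\xi=q\left[\rho+\epsilon-(1+\epsilon)\rho^2\right]
=q(1-\rho)\left[\rho+\epsilon(1+\rho)\right]>0\ .
\]
Since $t_2>0$, we have $\xi(t_2)\le|c|+q|\epsilon|<\ell=Y(t_2)$. The function
$Y-\xi$ is linear on $[t_1,t_2]$, so it is positive between these times as
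well. After $t_2$ it increases.

We next find when $\xi=-Y$. On the second arc put $\sigma=\lambda(Y-c)/q$, so
that $t=q^2\sigma^2/(\lambda^2\kappa)$. Then
\be
Y+\xi=\frac{q}{\lambda}
\left[\sigma-(1+\epsilon)\sigma^2-\lambda\epsilon\right]\ . \label{eq:quad}
\ee
This is positive precisely between the two roots
\[
\sigma_\pm=\frac{1\pm\sqrt{1-4\lambda\epsilon(1+\epsilon)}}{2(1+\epsilon)}\ ,
\qquad\sigma_-=o(\eta)\ ,\qquad\sigma_+=1+o(\eta)\ .
\]
By (\ref{eq:ident}), $\sigma$ increases along the arc from
$\sigma_2=(\ell+c)/q$ to $\sigma_3=(r+c+\eta)/q$. By (\ref{eq:q}),
\[
\frac{\ell+c}{r+c}\le\sigma_2\le1-\frac{\eta}{r+c}\ ,\qquad
\sigma_3\ge1+\frac{\eta}{r+c}\ .
\]
For large $\kappa$, therefore,
\[
\sigma_-<\sigma_2<\sigma_+<\sigma_3\ .
\]
In particular $\xi(t_2)>-\ell$. Since $\xi$ decreases and $Y\ge\ell$, we have
$\xi>-Y$ at all earlier times. The second collision thus takes place on the
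second arc, at $\sigma=\sigma_+$.

There the molecule has velocity $+u$, and the piston has velocity
$\lambda\kappa/(2q\sigma_+)$. Using the vanishing of (\ref{eq:quad}), we
obtain the exact outgoing velocity
\be
\frac{\lambda\kappa}{q\sigma_+}-u
=\frac{\lambda\kappa}{q}\,
\frac{\sigma_+-(1+\epsilon)\sigma_+^2}{\sigma_+^2}
=\frac{\lambda\tilde v}{\sigma_+^2}\ .
\ee
This is $O(V)$, while the piston recedes on the second arc with speed at least
$\kappa/[2(1-c)]$. There is no third collision on the arc, and
\be
|v'|=\frac{\lambda|v|}{\sigma_+^2}
=\frac{r-\ell}{1-\ell}\,|v|\,\bigl(1+O(\eta)\bigr)\ . \label{eq:vfinal}
\ee

\subsection*{Summing over all molecules}

The whole motion lasts a time $O(1/\kappa)$. Until it is struck, a slow
molecule therefore travels a distance $O(V/\kappa)<\eta$. We divide the
molecules into four groups.

\begin{enumerate}
\item \emph{Slow, with $x<\ell-\eta$.} These never reach the height $\ell$, so
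$|v'|=|v|$. They contribute $\ell/r+O(\eta)$ to $\av{v'^2}_R$.

\item \emph{Slow, with $x>\ell+2\eta$.} Without a collision these would be
above $Y(t_1)=\ell+\eta$ at time $t_1$. Hence they are struck on the first
arc, and (\ref{eq:vfinal}) applies. They contribute
\[
\frac{r-\ell}{r}\left(\frac{r-\ell}{1-\ell}\right)^2+O(\eta)\ .
\]

\item \emph{Slow, with $\ell-\eta\le x\le\ell+2\eta$.} If such a molecule is
struck on the first arc, then $|v'|=O(V)$ by (\ref{eq:vfinal}). Otherwise its
speed at $t_1$ is at most $V$. On $[t_1,t_2]$ the piston has the constant
speed $s=\eta/(t_2-t_1)=O(\ln\kappa)$. By (\ref{eq:linear}), the speed of the
molecule at $t_2$ is at most $2V+3s=O(\ln\kappa)$. This is too small to catch
the piston on the second arc. In both cases $|v'|=O(\ln\kappa)$. The group has
probability at most $3\eta/r$, so it contributes $O(\eta\ln^2\kappa)$.

\item \emph{Initial speed above $V$.} On each of the three pieces of
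(\ref{eq:Y}), $\dot Y$ is monotone and $O(\kappa)$. Formula (\ref{eq:speed})
then gives $|v'|\le r|v|+O(\kappa)$, whatever the sequence of collisions. The
group contributes $O(\kappa^2e^{-V^2/2})=O(\kappa^{-5/2})$.
\end{enumerate}

In the first two groups we used $\int_{|v|>V}v^2\phi\,dv=o(\eta)$. Since
$\eta\ln^2\kappa=\kappa^{-1}\ln^3\kappa$, the four contributions add up to
(\ref{eq:tel}).

\end{document}
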